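\documentclass[12pt]{article}

\usepackage[UKenglish]{babel}
\usepackage[margin=2.25cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\re{\mathrm{e}}
\def\ri{\mathrm{i}}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\bu{\mathbf{u}}
\def\bA{\mathbf{A}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\cR{\mathcal{R}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\Res{\mathsf{Res}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\begin{center}
\textbf{\Large Validity of multiphase Whitham modulation theory}\\[2mm]
\textbf{\Large on the whole interval of existence}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Bridges, Kostianko and Schneider justified the multiphase Whitham equations of coupled nonlinear Schr\"odinger equations for analytic modulations, on an initial part of their interval of existence. They asked whether these two restrictions can be removed in the hyperbolic case. We remove both whenever the characteristics are simple, whether the type is hyperbolic, elliptic or mixed. Every such smooth modulation is approximated to all orders by exact solutions, in Sobolev norms, on its whole interval of existence. Neither smallness nor spectral stability is assumed. Analytic modulations may also change type, provided that no ray is trapped, and for an arbitrary analytic modulation the Whitham expansion is valid on every interval on which it exists formally. In the strictly hyperbolic two-phase case the initial data can be prescribed if the basic wavetrain is spectrally stable, and generically cannot be prescribed otherwise.
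\end{abstract}

\section{Introduction}

Whitham theory describes a slowly modulated wavetrain by first order equations for its local amplitudes and wavenumbers \cite{w74}. The wavetrains in this paper are the $N$-phase plane waves of the coupled nonlinear Schr\"odinger (CNLS) equations
\begin{equation}\label{cnls}
\ri\partial_t\Psi_j+\partial_x^2\Psi_j=\sum_{l=1}^N\Gamma_{jl}|\Psi_l|^2\Psi_j\,,\qquad j=1,\dots,N,\quad x\in\R,
\end{equation}
where $\Gamma$ is any real symmetric matrix. Let $\bu$ collect the logarithmic amplitudes and the wavenumbers, and put $X=\eps x$, $T=\eps t$. Then \eqref{cnls} becomes
\begin{equation}\label{exact}
\bu_T=\mathbf M(\bu)\bu_X+\eps^2\mathbf F(D_X^3\bu)\,,
\end{equation}
and $\eps=0$ gives the multiphase Whitham modulation equations (WMEs). The validity problem asks whether a solution $\bu^*$ of the WMEs on $[0,T_0]$ is close to solutions of \eqref{exact}.

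For $N=1$ and analytic $\bu^*$, validity for a short slow time was proved by \textsc{D\"ull \& Schneider}~\cite{ds09}. \textsc{Bridges, Kostianko \& Schneider}~\cite{bks} treated the case
\begin{equation}\label{two}
N=2,\qquad \Gamma=-\begin{pmatrix}\gamma_1&\alpha\\ \alpha&\gamma_2\end{pmatrix},\qquad \gamma_j=\pm1,\quad\alpha\ne0,\quad \det\Gamma\neq0 .
\end{equation}
Let $G^0_\sigma$ be the space of functions, analytic in a strip, with norm $\|\re^{\sigma(1+|\xi|)}\widehat u\|_{L^2}$. Their main theorem states that for $\bu^*\in C([0,T_0],G^0_{2\sigma})$ there are a time $T_1>0$ and solutions $\bu^\eps$ of \eqref{exact} with
\[
\sup_{T\in[0,T_1]}\|\bu^\eps-\bu^*\|_{G^0_\sigma}\le C\eps^2 ,
\]
and there is a version of higher order. The time $T_1$ comes from a Cauchy--Kowalevskaya argument and may be much smaller than $T_0$. They ask whether, for hyperbolic WMEs, one can take $T_1=T_0$ and work in Sobolev spaces.

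For the single defocussing equation this was achieved by \textsc{Bridges, Kostianko \& Zelik}~\cite{bkz}. The corresponding results on the semiclassical limit are due to \textsc{G\'erard}~\cite{ger} for analytic data and to \textsc{Grenier}~\cite{gre} for Sobolev data. For coupled equations, modulated energy methods treat limits with one common velocity (see \textsc{Gao, Lee \& Lin}~\cite{gll} and references therein). The multiphase problem is left open in \cite{bkz}, where a Sobolev theory is envisaged only for hyperbolic characteristics. Even then there is an obstacle. Coupled wavetrains can have short wave instabilities which the WMEs do not detect (\textsc{Forest et al.}~\cite{fmmw}, \textsc{Adriazola \& Biondini}~\cite{ab}), and these amplify errors by a factor $\re^{cT/\eps}$.

We prove that nevertheless, for every $s$ and every small $\eps$, there are exact solutions with
\begin{equation}\label{goal}
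\sup_{T\in[0,T_0]}\|\bu^\eps-\bu^*\|_{H^s(\R)}\le C\eps^2 ,
\end{equation}
together with the analogous estimates of every order. It suffices that $\bu^*$ is smooth, tends to a wavetrain at infinity in the Sobolev sense, and has simple characteristics, real or not. Analytic modulations may in addition change type, under a non-trapping condition. Both statements follow from a general theorem: if the linearised WMEs have a unique continuation property, then every formal Whitham expansion is the expansion of exact solutions. The precise statements are in \S\ref{sec-summary}.

As in the statement of the theorem of \cite{bks}, the assertion is that suitable exact solutions exist. In the proof in \cite{bks} they have the same initial data as $\bu^*$, whereas ours may differ from these data within the error bound. We show in \S\ref{sec-ivp} that this freedom is necessary, even for analytic hyperbolic modulations. We also show that it is not needed for strictly hyperbolic modulations of the basic wavetrain used in \cite{bks}.

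The strategy is to solve the error equation on $\R\times[0,T_0]$ without an initial condition. Instability is then harmless, and the only obstruction comes from approximate null vectors of the linearised operator which vanish at both ends of the time interval. This operator is symmetric, and its derivative with respect to $\eps^2$ turns out to be positive on such vectors. A counting argument gives a polynomially bounded right inverse at a parameter extremely close to $\eps$. A scaling symmetry and a correction in the far field then restore the given $\eps$. Avoiding resonances by monotonicity and counting is an idea from the elliptic concentration problems of \textsc{Malchiodi \& Montenegro}~\cite{mm}; see also \textsc{Lafontaine, Spence \& Wunsch}~\cite{lsw} for polynomial resolvent bounds at most frequencies.

The formal theory is set up in \S\ref{sec-formal}, and the linearised WMEs are solved in \S\ref{sec-lin}. The counting argument is in \S\ref{sec-approx} and the exact solutions are constructed in \S\ref{sec-exact}. Three auxiliary linear estimates are proved in the appendix.
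\medskip

\noindent{\bf Remarks.} (a) We write $\Omega=\R\times[0,T_0]$ and $H^\infty=\bigcap_sH^s$. The norms of $H^s(\R)$, $L^2(0,T_0;H^s)$ and $C([0,T_0];H^s)$ are $|\cdot|_s$, $\|\cdot\|_s$ and $\tn{\cdot}_s$. The real inner products of $L^2(\R)$ and $L^2(\Omega)$ are $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$, and $\cD=C_c^\infty((0,T_0);H^\infty(\R))$. (b) Products of vectors are taken componentwise, and a vector acts as a diagonal matrix. (c) Constants $C$ do not depend on $\eps$, which is always taken sufficiently small.

\section{Formal derivation of the multiphase WMEs}\label{sec-formal}

Put $\nu=\eps^2$, $\Psi=a\re^{\ri\phi/\eps}$, $a=\re^r$ and $v=\phi_X$, with $r,\phi\in\R^N$. Then \eqref{cnls} reads
\begin{equation}\label{polar}
r_T+2vr_X+v_X=0,\qquad \phi_T+v^2+\Gamma\re^{2r}=\nu(r_{XX}+r_X^2).
\end{equation}
Differentiating the second equation gives \eqref{exact} for $\bu=(r,v)$. Constant states are plane waves. We fix one of them, the basic wavetrain $\bar\bu=(\bar r,\bar v)$; in \cite{bks} it is $\bar\bu=0$. A bar always denotes evaluation at this state. Throughout,
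\[
\bu^*\in\bar\bu+H^\infty(\Omega)
\]
is a solution of the WMEs, and $T_0<\infty$ is arbitrary. The solutions considered in \cite{bks} belong to this class, and they are real analytic on $\Omega$ by the Cauchy--Kowalevskaya theorem.

In the conserved variables $(a^2,v)$, the linearisation of the WMEs at $\bu^*$ and its transpose are
\[
\ell U=U_T+(\bA U)_X,\qquad \ell'y=-y_T-\bA^{\!\top}y_X,\qquad
\bA=\begin{pmatrix}2v&2a^2\\ \Gamma&2v\end{pmatrix}.
\]
The characteristics are the roots $c$ of
\[
\chi(X,T,c)=\det(c-\bA)=\det\big((c-2v)^2-B\big),\qquad B_{jl}=2a_j\Gamma_{jl}a_l .
\]
A \emph{ray} is a real solution of
\begin{equation}\label{ray}
\dot T=\chi_c,\qquad \dot X=c\chi_c,\qquad \dot c=-(\chi_T+c\chi_X)\qquad\mbox{on }\{\chi=0\}.
\end{equation}
With $c=-\tau/\xi$, rays are the reparametrised null bicharacteristics of $\det(\tau+\xi\bA)$. A ray is \emph{trapped} if it stays over $\Omega$ for all real values of its parameter. We consider two alternative hypotheses.
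\begin{description}
\item[(H1)] The $2N$ complex characteristics are distinct at $\bar\bu$ and at every point of $\Omega$.
\item[(H2)] $\bu^*$ is real analytic on $\Omega$, the characteristics at $\bar\bu$ are distinct, and no ray is trapped.
\end{description}
They will be used only through the following two properties.
\begin{description}
\item[(F)] There are correctors $\bu^1,\bu^2,\ldots\in H^\infty(\Omega)$ such that $\bu^*+\sum_{j\ge1}\nu^j\bu^j$ solves \eqref{exact} as a formal power series.
\item[(U)] If $y\in L^2(\R^2)$ is supported in $\Omega$ and $\ell'y=0$ on $\R^2$, then $y=0$.
\end{description}
After multiplication by an invertible matrix, $\bu^j$ has to solve an equation $\ell U=f_j$, where $f_j\in H^\infty(\Omega)$ is determined by the previous terms. No initial condition is imposed. Thus (F) and (U) both hold if $\ell$ maps $H^\infty(\Omega)$ onto itself.

\section{Solvability theory for the linearised WMEs}\label{sec-lin}

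The tools in this section are classical: the Carleman estimate of \textsc{Calder\'on}~\cite{cal} and the solvability argument of \textsc{Duistermaat \& H\"ormander}~\cite{dh}, adapted to an unbounded strip.

\begin{theorem}\label{thm-lin}
Under {\rm(H1)} or {\rm(H2)}, $\ell$ maps $H^\infty(\Omega)$ onto itself. Property {\rm(U)} holds for every real analytic $\bu^*$.
\end{theorem}

\begin{proof}
The dual of $H^\infty(\Omega)$ is the space $H^{-\infty}_\Omega$ of elements of $\bigcup_sH^{-s}(\R^2)$ supported in $\Omega$. A continuous linear map between Fr\'echet spaces is onto if preimages of bounded sets under its transpose are bounded \cite[\S26]{mv}. So it suffices to find, for each $s\in\N$, constants $s'$ and $C$ with
\begin{equation}\label{dual}
\|y\|_{H^{-s'}(\R^2)}\le C\|\ell'y\|_{H^{-s}(\R^2)}
\end{equation}
for all $y\in H^{-\infty}_\Omega$ for which the right-hand side is finite.

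\emph{Step 1.} Assume (H1). Then $\bA$ is diagonalised by a smooth matrix which is bounded together with its inverse and its derivatives. Each eigenvalue $\lambda$ is either real everywhere or has $|\Im\lambda|$ bounded below. Up to a bounded function, $\lambda\partial_X=\mathsf K+\mathsf S$ with first order operators $\mathsf K$ skew and $\mathsf S$ symmetric, where $\mathsf S$ is zero or elliptic. In both cases $[\mathsf S,\partial_T+\mathsf K]=f_1\mathsf S+f_0$ with bounded functions $f_0,f_1$. For an increasing function $\varphi(T)$ and $y\in H^1(\R^2)$ supported in $\Omega$,
\begin{align*}
\|(\partial_T+\mathsf K+\mathsf S-\varphi')y\|_0^2
&\ge\|(\mathsf S-\varphi')y\|_0^2+\langle(\varphi''+f_1\mathsf S+f_0)y,y\rangle\\
&\ge\langle(\varphi''-C_0\varphi'-C_0)y,y\rangle .
\end{align*}
For $\varphi=\tau\re^{(C_0+1)T}$ this is at least $(\tau-C_0)\|y\|_0^2$. Taking $\tau$ large absorbs all terms of order zero. Hence $\|y\|_0\le C\|\ell'y\|_0$, and the same is true after adding to $\ell'$ any bounded family of operators on $L^2(\R)$.

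Now let $y\in H^1(\R;H^{-j_0}(\R))$ be supported in $\Omega$. Apply the estimate to $\Lambda^tJy$, with $\Lambda$ and $J=(1+\eta\partial_X)^{-j}$ as in the appendix and $j$ large. The commutators are bounded uniformly in $\eta$, and $\eta\to0$ gives
\begin{equation}\label{carl}
\|y\|_t\le C_t\|\ell'y\|_t,\qquad t\in\mathbb Z.
\end{equation}
Once the left-hand side is known to be finite we may take $j=1$, so $C_t$ does not depend on $j_0$.

\emph{Step 2.} Let $y\in H^{-\infty}_\Omega$ and $f=\ell'y\in H^{-s}(\R^2)$. As a functional on $H^s(\Omega)$, $f$ has the form $\sum_{j\le s}\partial_T^jg_j$, with $g_j$ supported in $\Omega$ and $\|g_j\|_{-s}\le C\|f\|_{H^{-s}}$. Replacing $\partial_T$ repeatedly by $-\ell'-\bA^{\!\top}\partial_X$, we get $f=\ell'y_1+g$, with $y_1,g$ supported in $\Omega$ and
\[
\|y_1\|_{H^{-2s}(\R^2)}+\|g\|_{-2s}\le C\|f\|_{H^{-s}(\R^2)} .
\]
The equation $\ell'(y-y_1)=g$ trades $T$-derivatives for $X$-derivatives, so $y-y_1\in H^1(\R;H^{-j_0})$ for some $j_0$. Now \eqref{carl} gives \eqref{dual} with $s'=2s$. This settles the case (H1).

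\emph{Step 3.} Let $\bu^*$ be analytic, and suppose that $0\neq y\in H^{-\infty}_\Omega$ and $\ell'y=0$. For small $\delta>0$, the minimum of $T+\delta X^2$ on the support of $y$ is at most $T_0+1$. At a minimum point the level curve has slope $O(\delta^{1/2})$, so it is not characteristic. This contradicts Holmgren's theorem. Hence $\ell'$ is injective on $H^{-\infty}_\Omega$, and (U) holds.

\emph{Step 4.} Assume (H2). We use the propagation of singularities in the following form (\cite[Theorem 26.1.4]{hor}, whose proof allows matrix lower order terms; cf.\ \cite{den}). Let $P$ be a square system of order $k$ with real scalar principal symbol $q$, and let $Py\in H^t_{\rm loc}$. Then the set where $y$ is not microlocally in $H^{t+k-1}$ is a union of null bicharacteristics of $q$. Take for $P$ the product of the cofactor operator of $\ell'$ with $\ell'$. Every ray leaves $\Omega$, so $y\in H^{-\infty}_\Omega$ and $\ell'y\in H^{-s}$ imply $y\in H^{-s}_{\rm loc}$.

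Let $\zeta(X)$ vanish on a large interval and equal $1$ near infinity. On its support $\bA$ agrees with a matrix which is uniformly close to $\bar\bA$, so Steps 1 and 2 apply to $\zeta y$. If $\beta\in C_c^\infty(\R)$ equals $1$ near the support of $1-\zeta$, we obtain
\[
\|y\|_{H^{-2s-2}}\le C\big(\|\ell'y\|_{H^{-s}}+\|\beta y\|_{H^{-s-1}}\big).
\]
Thus $\{y\in H^{-\infty}_\Omega:\ell'y\in H^{-s}\}$ is a Banach space with norm $\|y\|_{H^{-2s-2}}+\|\ell'y\|_{H^{-s}}$. By the closed graph theorem, $y\mapsto\beta y$ is bounded from this space into $H^{-s}$, hence compact into $H^{-s-1}$. Since $\ell'$ is injective, the compact term can be dropped. This is \eqref{dual}.
\end{proof}

For two defocussing components, non-trapping follows from a pointwise condition, which says that all changes of type are of Tricomi kind.

\begin{lemma}\label{lem-tricomi}
Assume \eqref{two} with $\gamma_1=\gamma_2=-1$, and let the characteristics at $\bar\bu$ be distinct. If $\chi_T+c\chi_X\ne0$ at every multiple real characteristic over $\Omega$, then no ray is trapped.
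\end{lemma}

\begin{proof}
Here $\chi=\prod_j((c-2v_j)^2-B_{jj})-B_{12}^2$ with $B_{jj}>0$ and $B_{12}\neq0$. The product has four real roots and is strictly monotone on either side of them. So the extreme real roots $c_\pm$ of $\chi$ are simple, and
\[
\chi=(c-c_-)(c-c_+)\big((c-c_0)^2-\Delta\big)
\]
with smooth real $c_\pm,c_0,\Delta$. If $c=c_\pm$, or if $|X|$ is large, then $|\dot T|$ is bounded below, while $\dot X$ is always bounded. A trapped ray therefore stays in a compact part of $\{(c-c_0)^2=\Delta\}$. Solve $Y_T+c_0Y_X=0$ with $Y(X,0)=X$. Then $Y_X>0$, and along the ray
\[
\dot Y=2(c-c_-)(c-c_+)(c-c_0)^2\,Y_X\le0 .
\]
On the $\omega$-limit set we must have $c=c_0$, and so $\chi_c=0$. Along a ray in that set $X$, $T$ and $c=c_0(X,T)$ are constant. This contradicts $\dot c\ne0$.
\end{proof}

\section{Approximate solutions and the linearised perturbed problem}\label{sec-approx}

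From now until \S\ref{sec-summary} we assume only (F) and (U). The equation for $v$ in \eqref{exact} is the compatibility condition for $\phi$ in \eqref{polar}, so the series in (F) gives a formal solution $\sum\nu^j(r^j,\phi^j)$ of \eqref{polar}. Borel summation yields functions $(r_\nu,\phi_\nu)$ with this Taylor series, such that $(r_\nu,\partial_X\phi_\nu,\partial_T\phi_\nu)$, minus its value on the basic wavetrain, is a smooth function of $\nu\in[0,1]$ with values in $H^\infty(\Omega)$. Put $a_\nu=\re^{r_\nu}$, $v_\nu=\partial_X\phi_\nu$ and $\bu_\nu=(r_\nu,v_\nu)$.

For any real pair $(a,\phi)$, with $v=\phi_X$ and $B$ as before, define
\[
b=\nu^{-1}(\phi_T+v^2+\Gamma a^2),\qquad D=\partial_T+2v\partial_X+v_X,\qquad H=-\partial_X^2+b .
\]
Then $\Psi=\re^{\ri\phi/\eps}(a+z)$ solves \eqref{cnls} if and only if
\begin{equation}\label{error}
\cE(z):=\Res+\cP z+\ri\eps^{-1}\cN(z)=0,
\end{equation}
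where
\begin{gather*}
\Res=Da+\ri\eps Ha,\qquad \cP z=Dz+\ri\eps Hz+\ri\eps^{-1}B\Re z,\\
\cN(z)=(\Gamma|z|^2)(a+z)+2\big(\Gamma(a\Re z)\big)z .
\end{gather*}
In this section $(a,\phi)=(a_\nu,\phi_\nu)$. Then $b=b_\nu$ is smooth in $\nu\in[0,1]$ with values in $H^\infty(\Omega)$, and $b_0=\partial_X^2a_0/a_0$. The residual is $O(\eps^m)$ in every Sobolev norm for every $m$, and $\cP$ is admissible in the sense of the appendix.

The dependence on $\nu$ becomes regular if we write $z=p+\ri\theta/\eps$ and $w=(p,\theta)$. Define
\[
\cL_\nu w=(\eps\Im\cP z,\,-\Re\cP z)=\big(D\theta+(B+\nu H)p,\ H\theta-Dp\big).
\]
Since $D$ is skew, $\cL_\nu$ is symmetric on $\cD$. Its derivatives with respect to $\nu$, the first of which we call $\dot\cL_\nu$, are uniformly bounded from $\|\cdot\|_{s+2}$ to $\|\cdot\|_s$. Also
\begin{equation}\label{convert}
\|w\|_s\le\|z\|_s\le\eps^{-1}\|w\|_s,\qquad
\|\cL_\nu w\|_s\le\|\cP z\|_s\le\eps^{-1}\|\cL_\nu w\|_s .
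\end{equation}

The first lemma says that $\dot\cL_\nu$ is positive on approximate null vectors.

\begin{lemma}\label{lem-pos}
For small $\nu$ and all $w\in\cD$,
$\ \langle\dot\cL_\nu w,w\rangle\ge2\|w\|_0^2-C\|\cL_\nu w\|_0^2$.
\end{lemma}

\begin{proof}
The operator $\dot D=2\dot v\partial_X+\dot v_X$ is skew, so
\[
\langle\dot\cL_\nu w,w\rangle=\|p_X\|_0^2-2\langle\theta,\dot Dp\rangle+O(\|w\|_0^2)\ge\tfrac12\|p_X\|_0^2-C\|w\|_0^2 .
\]
If the lemma is false, there are therefore $\nu_j\to0$ and $w_j\in\cD$ such that $\|w_j\|_0=1$, $\|\cL_{\nu_j}w_j\|_0\to0$ and $\|p_j\|_1\le C$. The identity
\[
\langle\cL_\nu w,(-p,\theta)\rangle=\langle H\theta,\theta\rangle-\langle(B+\nu H)p,p\rangle
\]
gives $\|\theta_j\|_1\le C$, and then the equation gives $\|\partial_Tw_j\|_{-1}\le C$. Extend $w_j$ by zero. A subsequence converges in $L^2_{\rm loc}(\R^2)$ to some $w=(p,\theta)\in L^2(\R;H^1)$, which is supported in $\Omega$ and satisfies $\cL_0w=0$ on $\R^2$.

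At $\nu=0$ we have $Da=Ha=0$. Hence $\Phi=\theta/a$ and $\rho=2ap$ satisfy
\[
\Phi_T+2v\Phi_X+\Gamma\rho=0,\qquad \rho_T+(2v\rho+2a^2\Phi_X)_X=0 .
\]
Put $\Pi=-\int_0^T(2v\rho+2a^2\Phi_X)\,dT'$. Then $\Pi(\cdot,T)\in L^2(\R)$ and $\Pi_X=\rho$, so $\Pi=0$ for $T>T_0$. The two equations say that $\ell'(\Phi,\Pi)=0$. By (U), $w=0$.

Thus $w_j\to0$ in $L^2_{\rm loc}$. The operator $\cL_0-\bar\cL_0$ is of first order in $X$, with coefficients that decay as $|X|\to\infty$. It follows that $\|\bar\cL_0w_j\|_{-1}\to0$. After a Fourier transform in $X$, $\bar\cL_0$ is a system of ordinary differential equations in $T$, and $w_j$ has zero initial data. So the part of $w_j$ with $|\xi|\le R$ tends to zero in $L^2(\Omega)$ for each $R$. The remaining part has norm at most $C/R$. This contradicts $\|w_j\|_0=1$.
\end{proof}

Next we bound the number of approximate null vectors. Put
\[
\kappa=\eps^{2N+10},\qquad V=(a_\nu-\bar a,\ v_\nu-\bar v,\ b_\nu).
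\]
Let $Z$ be the union of $[0,1]$ and of all intervals $I=[j,j+1]$, $j\in\mathbb Z$, with $\sup_{I\times[0,T_0]}|V|>\kappa^2$. Since $V$ is bounded in $H^\infty(\Omega)$, there are at most $C\kappa^{-4}$ of them. By interpolation on the other intervals,
\begin{equation}\label{far}
|\partial_X^lV|\le C_l\kappa\quad\mbox{for }X\notin Z,\ l\ge0 .
\end{equation}

\begin{lemma}\label{lem-codim}
There is a subspace $\cD_0\subset\cD$ of codimension $d\le C\kappa^{-6}$ on which $\|w\|_3\le\kappa^{-1}\|\cL_\nu w\|_3$.
\end{lemma}

\begin{proof}
Divide $Z\times[0,T_0]$ into at most $C\kappa^{-6}$ rectangles with sides at most $\kappa$. Define $\cD_0$ by requiring that $z$ and $z_X$ have mean zero on each of them. Use Poincar\'e's inequality on the rectangles and \eqref{far} elsewhere. Since $\|z_T\|_1\le\|\cP z\|_1+C\eps^{-1}\|z\|_3$, Lemma \ref{lem-energy} gives
\[
\|(\cP-\bar\cP)z\|_0\le C\kappa\eps^{-1}\big(\|z\|_2+\|z_T\|_1\big)\le C\kappa\eps^{-8}\big(\|\cP z\|_3+\|z\|_0\big).
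\]
By Lemma \ref{lem-const}, $\|z\|_0\le C\eps^{-2N}\|\bar\cP z\|_0$. As $\kappa\eps^{-2N-8}=\eps^2$, we obtain $\|z\|_0\le C\eps^{-2N}\|\cP z\|_3$. Lemma \ref{lem-energy} and \eqref{convert} now give $\|w\|_3\le C\eps^{-2N-7}\|\cL_\nu w\|_3$.
\end{proof}

\begin{theorem}\label{thm-good}
For small $\nu$ and $0<h\le\kappa^{14}$ there is $\nu'\in[\nu,\nu+h\kappa^{-7}]$ such that
\begin{equation}\label{good}
\|w\|_0\le h^{-2}\|\cL_{\nu'}w\|_5\quad\mbox{for all }w\in\cD .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that \eqref{good} fails at each of the points $\nu_j=\nu+jh$, $0\le j\le d$. Choose $w_j\in\cD$ with $\|w_j\|_0=1$ and $\|\cL_{\nu_j}w_j\|_5\le h^2$. Lemma \ref{lem-energy} and \eqref{convert}, at the parameter $\nu_j$, give $\|w_j\|_5\le C\eps^{-11}\le\kappa^{-1}$. Therefore
\begin{equation}\label{quasi}
\|\cL_\nu w_j\|_3\le h^2+Cdh\kappa^{-1}\le Ch\kappa^{-7}.
\end{equation}
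Consider the symmetric matrix $g_{jl}=\langle\dot\cL_\nu w_j,w_l\rangle$. By Lemma \ref{lem-pos}, $g_{jj}\ge1$. For $j\ne l$, the symmetry of $\cL_{\nu_l}$ gives
\[
|\langle(\cL_{\nu_j}-\cL_{\nu_l})w_j,w_l\rangle|\le2h^2 .
\]
Dividing by $\nu_j-\nu_l$ and using Taylor's formula, we find $|g_{jl}|\le2h+Cdh\kappa^{-1}\le Ch\kappa^{-7}$. The off-diagonal entries of each row have total modulus at most $Ch\kappa^{-13}\le\frac12$. Hence $(g_{jl})\ge\frac12I$.

There are $d+1$ vectors $w_j$, so some combination $w=\sum c_jw_j$ with $\sum c_j^2=1$ lies in $\cD_0$. By Lemma \ref{lem-codim} and \eqref{quasi},
\[
\tfrac12\le\langle\dot\cL_\nu w,w\rangle\le C\kappa^{-2}\|\cL_\nu w\|_3^2\le C\kappa^{-2}(d+1)h^2\kappa^{-14}\le C\kappa^{6},
\]
which is impossible for small $\eps$.
\end{proof}

\section{Exact solutions in Sobolev spaces}\label{sec-exact}

Theorem \ref{thm-good} concerns a parameter $\nu'$ near $\nu$. A scaling symmetry of \eqref{cnls} converts $\nu'$ into $\nu$, but it changes the basic wavetrain slightly. We undo that change far away from $Z$, where the constant coefficient operator $\bar\cP$ can be used.

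\begin{theorem}\label{thm-exact}
Assume {\rm(F)} and {\rm(U)}, and let $m,s\in\N$. For every small $\eps$ there is a nowhere vanishing solution $\Psi^\eps$ of \eqref{cnls} for $0\le T\le T_0$, with polar variables $\bu^\eps$, such that
\[
\tn{\bu^\eps-\bu_\nu}_s+\sup_\Omega\big|\Psi^\eps-a_\nu\re^{\ri\phi_\nu/\eps}\big|\le C\eps^m .
\]
\end{theorem}

\begin{proof}
In this proof $f=O(\delta)$ means that $\tn f_l\le C_l\delta$ for all $l$. Two integers $k$ and $K$, independent of $\eps$, will be chosen in this order. Constants may depend on them.

\emph{Step 1: scaling.} Take $h=\eps^m\kappa^{14}$ in Theorem \ref{thm-good}, put $\lambda=(\nu/\nu')^{1/2}\le1$, and define
\[
a^\sharp(X,T)=\lambda a_{\nu'}(X,\lambda T),\qquad \phi^\sharp(X,T)=\lambda\phi_{\nu'}(X,\lambda T).
\]
Let $\cP^\sharp$ and $\Res^\sharp$ belong to this pair at the parameter $\nu$. Up to the substitution $T\mapsto\lambda T$, they are $\lambda$ times the operator and $\lambda^2$ times the residual of $(a_{\nu'},\phi_{\nu'})$ at the parameter $\nu'$. So $\Res^\sharp=O(\eps^j)$ for every $j$. By \eqref{good} and \eqref{convert} there is $L=L(m,N)$ with
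\begin{equation}\label{sharp}
\|z\|_0\le\eps^{-L}\|\cP^\sharp z\|_5,\qquad z\in\cD .
\end{equation}
Put $\psi=\phi^\sharp-\phi_\nu$ and $\delta=\eps^{m-2}\kappa^7$. Since $1-\lambda\le\delta$, the functions $a^\sharp-a_\nu$, $\psi_X$, $\psi_T$ and each of their derivatives are bounded pointwise by $C\delta$.

\emph{Step 2: restoring the basic wavetrain.} Let $Z_j=\{X:\operatorname{dist}(X,Z)\le j/\kappa\}$, a set of measure at most $C_j\kappa^{-5}$. Choose cut-off functions $\zeta_j(X)$ which vanish on $Z_j$ and equal $1$ outside $Z_{j+1}$, with $|\partial_X^l\zeta_j|\le C_l\kappa$ for $l\ge1$. With $\beta=1-\zeta_{k+K+1}$, set
\[
a=a_\nu+\beta(a^\sharp-a_\nu),\qquad
\phi=\phi_\nu+\int_0^X\beta(X')\psi_X(X',0)\,dX'+\beta(X)\int_0^T\psi_T(X,T')\,dT' .
\]
Then $\phi_T=\partial_T\phi_\nu+\beta\psi_T$ and $\phi_X=v_\nu+\beta\psi_X+\beta'\int_0^T\psi_T$. So $(a,\phi_X,\phi_T)$ coincides with $(a^\sharp,\phi^\sharp_X,\phi^\sharp_T)$ on $Z_{k+K+1}$. It differs from $(a_\nu,v_\nu,\partial_T\phi_\nu)$ by at most $C\delta\kappa^{-5/2}$ in each $H^l(\Omega)$. From now on $b,\cP,\Res,\cN,\cE$ refer to the pair $(a,\phi)$. We have
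\begin{equation}\label{glued}
a-a_\nu,\ v-v_\nu,\ b-b_\nu,\ \Res=O(\eps^m\kappa^4),\qquad \sup_\Omega|\phi-\phi_\nu|\le C\delta\kappa^{-5}\le\eps^{m+1}.
\end{equation}
By \eqref{far}, outside $Z$ the coefficients of the first order operator $\cP-\bar\cP$, and each of their $X$-derivatives, are bounded by $C\kappa/\eps$. The same holds everywhere for $[\bar\cP,\zeta_j]$.

\emph{Step 3: reducing the residual.} We construct $z_0=0,z_1,\dots,z_K$ such that $z_j$ and $f_j:=\cE(z_j)-\beta\Res^\sharp$ vanish on $Z_{k+K+1-j}$, and
\[
z_j=O(\eps^m\kappa^3),\qquad f_j=O(\eps^{m+j}\kappa^4).
\]
This is true for $j=0$. Given $z_j$, put $\zeta=\zeta_{k+K-j}$ and $z_{j+1}=z_j-\zeta\bar\cR f_j$, where $\bar\cR$ is the right inverse of Lemma \ref{lem-const}. Since $\zeta f_j=f_j$,
\[
f_{j+1}=-[\bar\cP,\zeta]\bar\cR f_j-(\cP-\bar\cP)\zeta\bar\cR f_j+\ri\eps^{-1}\big(\cN(z_{j+1})-\cN(z_j)\big).
\]
Hence $\tn{f_{j+1}}_l\le C\kappa\eps^{-1-2N}\tn{f_j}_{l+1}$, which closes the induction. In particular $\cE(z_K)=O(\eps^K)$, and $z_K=0$ on $Z_{k+1}$.

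\emph{Step 4: the linear estimate.} Let $\cP_*=\cE'(z_K)=\cP+\ri\eps^{-1}\cN'(z_K)$. This operator is admissible, because $\cN$ is a gradient and $\eps^{-1}z_K=O(\kappa)$. For $z\in\cD$ and $1\le j\le k$,
\[
\bar\cP(\zeta_jz)=\zeta_j\cP_*z+\big(\zeta_j(\bar\cP-\cP_*)+[\bar\cP,\zeta_j]\big)\zeta_{j-1}z .
\]
So Lemma \ref{lem-const} gives $\|\zeta_jz\|_l\le C\eps^{-2N}\|\cP_*z\|_l+C\eps^9\|\zeta_{j-1}z\|_{l+1}$. Iterating $k$ times, and estimating $\|z\|_{k+6}$ by Lemma \ref{lem-energy}, we get
\[
\|\zeta_kz\|_6\le C\eps^{-2N}\|\cP_*z\|_{k+6}+C\eps^{7k-12}\|z\|_0 .
\]
The operator $\cP_*-\cP^\sharp$ is of first order in $X$, and its coefficients are bounded and vanish on $Z_{k+1}$. Thus \eqref{sharp} gives $\|z\|_0\le\eps^{-L}(\|\cP_*z\|_5+C\|\zeta_kz\|_6)$. Fix $k$ with $7k>L+12$. Then
\[
\|z\|_0\le C\eps^{-L-2N}\|\cP_*z\|_{k+6},\qquad z\in\cD .
\]
By Lemma \ref{lem-dual}, $\cP_*$ has a right inverse $\cR$ of norm at most $C\eps^{-L'}$ on $C([0,T_0];H^{s+1})$. The exponent $L'$ does not depend on $K$.

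\emph{Step 5: contraction.} Write $\cE(z_K+y)=\cE(z_K)+\cP_*y+\mathcal Q(y)$. We have $\mathcal Q(0)=0$, and on the ball $\tn y_{s+1}\le\eps^{L'+m+2}$ the map $\mathcal Q$ has Lipschitz constant at most $C\eps^{L'+m+1}$. Fix $K\ge2L'+m+3$. Then $y\mapsto-\cR(\cE(z_K)+\mathcal Q(y))$ is a contraction of this ball. Its fixed point gives a solution $z=z_K+y$ of \eqref{error} with $\tn z_{s+1}\le C\eps^m$. The polar variables of $\Psi^\eps=\re^{\ri\phi/\eps}(a+z)$ are
\[
r^\eps=\log a+\Re\log(1+z/a),\qquad v^\eps=\phi_X+\eps\,\partial_X\Im\log(1+z/a),
\]
and the theorem follows from \eqref{glued}.
\end{proof}

\subsection{Summary of the approximation results}\label{sec-summary}

Given correctors as in (F), let $\widetilde\bu^n=\bu^*+\eps^2\bu^1+\dots+\eps^{2n}\bu^n$. Then $\tn{\bu_\nu-\widetilde\bu^n}_s\le C\eps^{2n+2}$. Theorem \ref{thm-lin} and Theorem \ref{thm-exact} with $m=2n+2$ therefore give the main result.

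\begin{theorem}\label{thm-main}
Let $N$, $\Gamma$, $\bar\bu$ and $T_0$ be arbitrary, and let $\bu^*\in\bar\bu+H^\infty(\Omega)$ be a solution of the multiphase WMEs satisfying {\rm(H1)} or {\rm(H2)}. Then correctors of all orders exist on $[0,T_0]$. For all $n\ge0$ and $s\in\N$ there are $C,\eps_0>0$ and solutions $\bu^\eps$ of \eqref{exact} such that
\begin{equation}\label{main}
\sup_{T\in[0,T_0]}\big\|\bu^\eps(\cdot,T)-\widetilde\bu^n(\cdot,T)\big\|_{H^s(\R)}\le C\eps^{2n+2}\quad\mbox{for all }\eps\in(0,\eps_0).
\end{equation}
In particular \eqref{goal} holds.
\end{theorem}

Without any assumption on the characteristics we have an equivalence.

\begin{theorem}\label{thm-iff}
Let $\bu^*\in\bar\bu+H^\infty(\Omega)$ be any real analytic solution of the WMEs, or more generally any solution with property {\rm(U)}. Let $\bu^1,\bu^2,\ldots\in H^\infty(\Omega)$. Exact solutions satisfying \eqref{main} exist for all $n$ and $s$ if and only if $\bu^*+\sum\eps^{2j}\bu^j$ is a formal solution of \eqref{exact}.
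\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{thm-exact} and the second statement of Theorem \ref{thm-lin}. For necessity, insert \eqref{main} with $s\ge3$ into \eqref{exact} and compare powers of $\eps$ in the sense of distributions.
\end{proof}

\section{Exact solutions with prescribed initial data}\label{sec-ivp}

The linearisation of \eqref{cnls} at the basic wavetrain has modes $\re^{\ri\xi(x-ct)}$, where
\[
\det\big((c-2\bar v)^2-\bar B-\xi^2\big)=0 .
\]
The wavetrain is \emph{spectrally stable} if all roots $c$ are real for all real $\xi$. We call $\bu^*$ \emph{strictly hyperbolic} if (H1) holds with real characteristics. In that case the correctors exist with zero initial data, by linear hyperbolic theory.

\begin{theorem}\label{thm-ivp}
Assume \eqref{two}, let $\bu^*$ be strictly hyperbolic, and take the correctors with zero initial data. Suppose that the basic wavetrain is spectrally stable, which is automatic if $\bar v_1=\bar v_2$. Then \eqref{main} holds for the solution with $\bu^\eps|_{T=0}=\bu^*|_{T=0}$.
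\end{theorem}

\begin{proof}
If $\bar v_1=\bar v_2$, strict hyperbolicity forces $\bar B>0$, which gives stability.

Let $\mu_-(c)<\mu_+(c)$ be the eigenvalues of $(c-2v)^2-B$ for real $c$. They are distinct and smooth because $B_{12}\ne0$, and $\mu_+$ is convex. Let $\mu_*=\min_c\mu_+(c)$, attained at $c_*$. If $\mu_*=0$, then $c_*$ is a multiple root of $\chi=\mu_-\mu_+$. So $\mu_*$ has one strict sign on $\Omega$ and at $\bar\bu$. Suppose that $\mu_*>0$ at $\bar\bu$. For $\xi^2$ slightly below $\mu_*$, the polynomial $(\mu_--\xi^2)(\mu_+-\xi^2)$ has roots near $c_*$. They are not real, since $\mu_-<\xi^2<\mu_+$ for real $c$ near $c_*$. This contradicts stability, so $\mu_*<0$. By convexity and a partition of unity there is a scalar function $c(X,T)$, smooth with bounded derivatives, such that
\[
B-W^2\ge C^{-1}I\quad\mbox{on }\Omega,\qquad W=2v-c .
\]
For small $\nu$ this remains true with $\bu_\nu$ in place of $\bu^*$.

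Take $(a,\phi)=(a_\nu,\phi_\nu)$. The equation $\cL_\nu w=(g_1,g_2)$ reads
\begin{align*}
\theta_T+c\theta_X&=-(Bp+W\theta_X-\nu p_{XX})+e_1,& e_1&=g_1-v_X\theta-\nu bp,\\
p_T+cp_X&=-(Wp+\theta_X)_X+e_2,& e_2&=(W_X-v_X)p+b\theta-g_2 .
\end{align*}
Consider the energy
\[
E=E_0+|\theta|_0^2,\qquad E_0=(Bp,p)+2(W\theta_X,p)+|\theta_X|_0^2+\nu|p_X|_0^2 .
\]
It is equivalent to $|p|_0^2+\nu|p_X|_0^2+|\theta|_1^2$, uniformly in $\nu$. The two bracketed terms in the equations cancel in $dE_0/dT$. The transport terms contribute at most $CE$ after integration by parts, because $c$ is scalar. The contribution of $e_1$ and $e_2$ is at most $CE^{1/2}(|e_1|_1+|e_2|_0+\eps|e_2|_1)$. Estimating $d|\theta|_0^2/dT$ directly from the first equation, we arrive at
\[
\frac{dE}{dT}\le CE+C|\cL_\nu w|_1^2 .
\]
Hence $\|z\|_0\le C\eps^{-1}\|\cP z\|_1$ whenever $z|_{T=0}=0$. By Lemma \ref{lem-energy} and \eqref{sup}, the solution operator of $\cP$ with zero initial data is bounded by a power of $1/\eps$ on $C([0,T_0];H^{s+1})$. Use this operator as $\cR$ in Step 5 of the proof of Theorem \ref{thm-exact}, with $z_K=0$. The fixed point vanishes at $T=0$.
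\end{proof}

Strictly hyperbolic wavetrains need not be stable. If $\gamma_1=\gamma_2=-1$ and $|\bar v_1-\bar v_2|$ is large, the characteristics are real, simple and close to $2\bar v_j\pm\bar B_{jj}^{1/2}$, while $\mu_*>0$. All sufficiently small perturbations of such a wavetrain generate solutions of the WMEs on $[0,T_0]$ to which Theorem \ref{thm-main} applies. The next theorem shows that their initial data generically have to be adjusted.

\begin{theorem}\label{thm-fail}
Let the basic wavetrain be spectrally unstable. There is a residual set of $u_0\in H^\infty(\R)$ with the following property. For no $T_1>0$ does \eqref{exact} have solutions with data $\bar\bu+u_0$ such that $\bu^\eps-\bar\bu$ stays bounded in $L^\infty(0,T_1;H^2)$ as $\eps\to0$. The same holds for a residual set of $u_0\in G^0_\sigma$ and all $T_1>C_1\sigma$, where $C_1$ depends only on $\Gamma$ and $\bar\bu$.
\end{theorem}

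\begin{proof}
Fix a rational $T_1$ and $j\in\N$. Let $\mathcal A$ be the set of those $u_0$ for which, for each $\eps<1/j$, there is a solution with $|\bu^\eps-\bar\bu|_2\le j$ on $[0,T_1]$. It suffices to show that $\mathcal A$ is nowhere dense. The set is invariant under translation. It is closed under weak convergence in $H^2$, since at fixed $\eps$ bounded solutions are compact in $C([0,T_1];H^1_{\rm loc})$. Suppose that $\mathcal A$ contains $u_0+\mathcal U$, where $\mathcal U$ is a translation invariant neighbourhood of zero. Translating $u_0$ to infinity gives $\mathcal U\subset\mathcal A$. We exclude this by the standard passage from linear to nonlinear instability.

In the variables $x,t$, equation \eqref{error} at the basic wavetrain is $z_t=\mathsf Ez-\ri\cN(z)$, where $\mathsf E$ is a Fourier multiplier acting on $(\Re z,\Im z)$. The form $E_0$, with $c=0$ and $\nu=1$, is conserved by $\re^{t\mathsf E}$ and is equivalent to $|z_x|_0^2$ at high frequencies. Hence the growth rate of the modes has a maximum $\lambda_0>0$, attained at some $\xi_0\ne0$, and $\|\re^{t\mathsf E}\|\le C\re^{3\lambda_0t/2}$ on $H^2$.

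Put $t_1=T_1/\eps$. Concentrating the unstable mode sufficiently near $\pm\xi_0$, we find $f$ with spectrum in $|\xi_0|/2\le|\xi|\le2|\xi_0|$ and
\[
\tfrac12\re^{\lambda_0t}\le|\re^{t\mathsf E}f|_2\le2\re^{\lambda_0t},\qquad0\le t\le t_1 .
\]
Take $z(0)=\bar a(\exp(\eta f/\bar a)-1)$ with $\eta=\delta\re^{-\lambda_0t_1}$. If $\delta>0$ is small, independently of $\eps$, Duhamel's formula and a continuity argument give
\[
|z(t)-\eta\re^{t\mathsf E}f|_2\le C\eta^2\re^{2\lambda_0t},\qquad 0\le t\le t_1 .
\]
So $\|\partial_x\bu(t_1)\|_{L^2(dx)}\ge\delta/C$, that is, $\|\partial_X\bu(T_1)\|_{L^2(dX)}\ge\eps^{-1/2}\delta/C$. By \eqref{polar}, any solution in $\bar\bu+L^\infty(0,T_1;H^2)$ with the same data corresponds to some $z\in L^\infty(0,t_1;H^2)$, and so it equals this one.

The initial perturbation $\eta(\Re f,\partial_x\Im f)/\bar a$ therefore lies outside $\mathcal A$ for small $\eps$. As a function of $X$ it has spectrum in $|\xi|\le2|\xi_0|/\eps$ and $L^2$ norm at most $C\re^{-\lambda_0T_1/\eps}$. So it tends to zero in $H^\infty$, and also in $G^0_\sigma$ if $\lambda_0T_1>2|\xi_0|\sigma$. This contradicts $\mathcal U\subset\mathcal A$.
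\end{proof}

\section{Concluding Remarks}

For strictly hyperbolic modulations in the setting of \cite{bks}, where $\bar\bu=0$, Theorem \ref{thm-ivp} answers the questions raised there, with unchanged initial data. Theorem \ref{thm-main} shows that hyperbolicity and stability are not needed for a modulation to be realised by exact solutions. The error is measured in Sobolev norms, and no claim is made about Gevrey norms on the whole interval.

We have not decided whether \eqref{goal} holds for every smooth solution of the WMEs. The remaining cases all involve multiple characteristics. They include changes of type without analyticity, and trapped rays, such as the rest points of \eqref{ray} where a double characteristic is tangent to the curve on which the type changes. For analytic modulations, Theorem \ref{thm-iff} reduces validity to all orders to the corrector equations, which are linear and do not contain $\eps$. Some such condition is necessary already for \eqref{goal}. Indeed, if \eqref{goal} holds with $s\ge3$, then every weak limit of $\eps^{-2}(\bu^\eps-\bu^*)$ solves the first corrector equation on $[0,T_0]$.

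\appendix
\section{Auxiliary Estimates in Sobolev Spaces}

A family of real-linear operators
\[
\cP=\partial_T+2v\partial_X-\ri\eps\partial_X^2+\ri\eps^{-1}B\Re+Q
\]
is called \emph{admissible} if $v$ is real and diagonal, $B$ is real and symmetric, $Q$ acts pointwise, $\ri\cP$ is symmetric on $\cD$, and $v,B,B_T,Q$ and each of their $X$-derivatives are bounded uniformly in $\eps$. The terms with $X$-derivatives are skew up to a bounded operator. So the initial value problem is well posed in each $H^s$, in both directions of time, and
\[
\Big|\frac d{dT}|z|_s^2\Big|\le C\eps^{-1}|z|_s^2+|\cP z|_s^2 .
\]
If $z$ and $\cP z$ belong to $L^2(0,T_0;H^s)$, it follows by integration that $z\in C([0,T_0];H^s)$ and
\begin{equation}\label{sup}
\tn z_s\le C\big(\eps^{-1/2}\|z\|_s+\|\cP z\|_s\big).
\end{equation}

Let $\Lambda=(1-\partial_X^2)^{1/2}$ and $J=(1+\eta\partial_X)^{-j}$, with $0<\eta\le1$ and an integer $j\ge0$. For multiplication by a function $f$ with bounded derivatives,
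\[
JfJ^{-1}-f=\sum_{l=1}^j\binom jl\big(-\eta(1+\eta\partial_X)^{-1}\big)^l\,(\partial_X^lf) .
\]
This operator is bounded from $H^{s-1}$ to $H^s$ uniformly in $\eta$, and it has norm at most $C\eta$ on $H^s$. Outside this appendix the next lemma is used only with $J=I$.

\begin{lemma}\label{lem-energy}
Let $\cP$ be admissible, $s\in\N$, and $z|_{T=0}=0$. Then, uniformly in $\eta$,
\[
\|Jz\|_s\le C\big(\|J\cP z\|_s+\eps^{-2s}\|Jz\|_0\big).
\]
\end{lemma}

\begin{proof}
The function $y=p+\ri q=\Lambda^sJz$ satisfies
\[
p_T+2vp_X=-\eps q_{XX}+g_1,\qquad q_T+2vq_X=\eps p_{XX}-\eps^{-1}Bp+g_2,
\]
where $|g|_0\le|J\cP z|_s+C|y|_0+C\eps^{-1}|y|_{-1}$. Put $E=|y|_0^2+\eps^{-2}(B\Lambda^{-1}p,\Lambda^{-1}p)$. The derivatives of the two summands contain the terms $\mp2\eps^{-1}(Bp,q)$, which cancel. What remains gives
\[
\frac{dE}{dT}\le C\big(|y|_0+\eps^{-2}|y|_{-1}\big)\big(|y|_0+|g|_0\big).
\]
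Since $|y|_0^2\le E+C\eps^{-2}|y|_{-1}^2$, the right-hand side is at most $CE+C'(|J\cP z|_s^2+\eps^{-4}|y|_{-1}^2)$. Gronwall's inequality yields $\|y\|_0\le C(\|J\cP z\|_s+\eps^{-2}\|y\|_{-1})$. Finally, $\eps^{-2}\|y\|_{-1}\le\delta\|y\|_0+C_\delta\eps^{-2s}\|y\|_{-s}$ for every $\delta>0$.
\end{proof}

\begin{lemma}\label{lem-const}
The operator $\bar\cP=\partial_T+2\bar v\partial_X-\ri\eps\partial_X^2+\ri\eps^{-1}\bar B\Re$ has a right inverse $\bar\cR$ with $\tn{\bar\cR f}_s\le C\eps^{-2N}\|f\|_s$ for all $s$. Moreover $\|z\|_s\le C\eps^{-2N}\|\bar\cP z\|_s$ for $z\in\cD$.
\end{lemma}

\begin{proof}
On the Fourier transform of $(\Re z,\Im z)$, $\bar\cP$ acts as $\partial_T-\mathsf E(\xi)$, where $\mathsf E$ is a $2N\times2N$ matrix with $|\mathsf E+\mathsf E^*|\le C/\eps$. Make $\mathsf E$ triangular by a unitary matrix, chosen measurably for $\xi>0$ and by complex conjugation for $\xi<0$. The off-diagonal entries are then entries of $\mathsf E+\mathsf E^*$, so they are at most $C/\eps$. Solve each scalar equation $y'-\lambda y=f$ with $y(0)=0$ if $\Re\lambda\le0$, and with $y(T_0)=0$ otherwise. In both cases $\sup|y|\le\int|f|$. Back substitution defines $\bar\cR$ and gives its bound. Elements of $\cD$ satisfy all of these boundary conditions, so $\bar\cR\bar\cP z=z$ on $\cD$.
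\end{proof}

\begin{lemma}\label{lem-dual}
Let $\cP$ be admissible, and suppose that $\|z\|_0\le C\eps^{-L}\|\cP z\|_l$ on $\cD$. For each $s\in\N$, $\cP$ has a linear right inverse $\cR$ with $\tn{\cR f}_s\le C\eps^{-L'}\|f\|_s$, where $L'$ depends only on $L$, $l$ and $s$.
\end{lemma}

\begin{proof}
Take $j=l+1+s$. We have $\|[\cP,J]z\|_l\le C\eta\eps^{-1}\|Jz\|_{l+1}$. Lemma \ref{lem-energy} and the hypothesis, applied to $Jz\in\cD$, give
\[
\|Jz\|_{l+1}\le C\eps^{-L-2l-2}\big(\|J\cP z\|_{l+1}+\eta\eps^{-1}\|Jz\|_{l+1}\big).
\]
For $\eta=\eps^{L+2l+4}$ the last term is absorbed. Since $\|g\|_{-s}\le\|Jg\|_{l+1}\le\eta^{-j}\|g\|_{-s}$, we obtain
\[
\|z\|_{-s}\le C\eps^{-L''}\|\cP z\|_{-s},\qquad z\in\cD,
\]
with $L''=L''(L,l,s)$. The functional $\ri\cP z\mapsto\langle\ri f,z\rangle$ is therefore represented by some $y\in L^2(0,T_0;H^s)$ with $\|y\|_s\le C\eps^{-L''}\|f\|_s$. The representative of least norm depends linearly on $f$. As $\ri\cP$ is symmetric, $\cP y=f$. Put $\cR f=y$ and apply \eqref{sup}.
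\end{proof}

\end{document}
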